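\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.6cm]{geometry}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\cP}{\mathcal P}
\newcommand{\cV}{\mathcal V}
\newcommand{\cD}{\mathcal D}
\newcommand{\cL}{\mathcal L}
\newcommand{\lS}{\mathbb S}
\newcommand{\p}{\mathbf p}
\newcommand{\eps}{\varepsilon}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title[Uniform genericity of turbulent cascades]{Turbulent cascades for damped Szeg\H{o} equations: uniform genericity and the exceptional value $\beta=1$}
\author{Claude}
\date{Autonomous unpublished manuscript}

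\begin{document}

\begin{abstract}
G\'erard, Grellier and He found an open set of data, independent of the parameters, for which the high Sobolev norms of the solutions of the damped $(\alpha,\beta)$-Szeg\H{o} equations tend to infinity whenever $\beta\ne1$. We prove that a dense $G_\delta$ set of data, still independent of the parameters, has this property, with a polynomial rate. On a compact set of parameters it can be taken open and dense.

We then show that $\beta=1$ is a true exception. For this value, an open set of data converges exponentially to stationary states. Moreover, on the rational manifolds of degree at least two, the whole momentum goes to high frequencies for almost every datum if $\beta\neq1$, and for almost no datum if $\beta=1$.
\end{abstract}

\maketitle

\section{Introduction}
The growth of high Sobolev norms measures the migration of energy towards small scales. We investigate this growth for the damped $(\alpha,\beta)$-Szeg\H{o} equations
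\begin{equation}\label{DABS}
i\partial_tu+i\nu(u|1)=\Pi(|u|^2u)+\alpha(u|1)-\beta S\Pi(|S^*u|^2S^*u),
\end{equation}
with $\nu>0$ and $\alpha,\beta\in\R$. The unknown is a function of $z$ on the unit circle, and $(f|g)$ is the mean value of $f\bar g$. We denote by $\Pi$ the orthogonal projector onto the Hardy space $L^2_+$, by $S$ the multiplication by $z$ on $L^2_+$, and we set $H^s_+=H^s\cap L^2_+$.

The equation with $\nu=\alpha=\beta=0$ is the cubic Szeg\H{o} equation of G\'erard and Grellier \cite{GG10}. The $\alpha$-term is due to Xu \cite{Xu14}, the $\beta$-term to Biasi and Evnin \cite{BE}, and the damping to G\'erard and Grellier \cite{GG20}. The whole family was studied by G\'erard, Grellier and He \cite{GGH}. The value $\beta=1$ gives the damped \emph{truncated} Szeg\H{o} equation.

\subsection{Turbulence, uniformly in the parameters}
A datum is called \emph{exploding} in $H^s_+$ if $\|u(t)\|_{H^s}\to\infty$ as $t\to+\infty$. The main theorem of \cite{GGH} provides an open set $\Omega\subset H^{1/2}_+$, containing smooth functions, such that the elements of $\Omega\cap H^s_+$, $s>\frac12$, are exploding for all parameters in
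$$\cP=\{\p=(\nu,\alpha,\beta):\ \nu>0,\ \beta\ne1\}.$$
It also states that some points of $\Omega$ are stationary for $\beta=1$. The set $\Omega$, recalled in \eqref{Omega}, is not dense. Our main result improves both parts of this theorem.

\begin{theorem}\label{main}
\begin{enumerate}
\item Let $\Theta\subset\cP$ be compact. There is an open set $\Omega_\Theta\subset H^{1/2}_+$ containing $\Omega$, with the following properties for every $s>\frac12$. The set $\Omega_\Theta\cap H^s_+$ is dense in $H^s_+$. For every $u_0$ in it, every $\p\in\Theta$ and every $\eps>0$, the solution of \eqref{DABS} satisfies
\begin{equation}\label{rate}
\liminf_{t\to+\infty}\ t^{-(s-\frac12)+\eps}\,\|u(t)\|_{H^s}>0 .
\end{equation}
If $u_0\in H^r_+$ for some $r>1$, one can take $\eps=0$.

Consequently, a single dense $G_\delta$ subset of $H^s_+$ satisfies \eqref{rate} for all $\p\in\cP$.
\item Let $\beta=1$, $\nu>0$, $\alpha\in\R$. There is an open subset $\Omega'$ of $\Omega$, containing rational functions, such that for every $s>\frac12$, every solution with $u_0\in\Omega'\cap H^s_+$ converges exponentially in $H^s$ to a stationary solution.
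\end{enumerate}
In particular, exploding data are dense in $H^s_+$ if and only if $\beta\ne1$.
\end{theorem}

The exponent $s-\frac12$ cannot be increased, since it is the exact rate for the rank one elements of $\Omega$ \cite[Theorem 1.2]{GGH}. For $\alpha=\beta=0$, the questions of density and of the rate were raised in \cite{GG20}. Independence of the parameters does not follow from genericity for each fixed $\p$, since uncountably many exceptional sets must be avoided at once. We obtain it by showing that these sets have codimension larger than $\dim\cP$.

The search for unbounded Sobolev trajectories goes back to Bourgain \cite{Bou}. For the undamped Szeg\H{o} equation such trajectories are generic, on the circle \cite{GG17} and on the line \cite{GP}, although on the circle the generic norm does not tend to infinity. Exponential growth for special rational data was found in \cite{Xu14,Xu15,BE,Th}. For recent progress on the half-wave equation, see \cite{Ch}.

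\subsection{The truncated equation}
The second part of Theorem \ref{main} comes from an alternative which holds for all data.

\begin{theorem}\label{alternative}
Let $\beta=1$, $s>\frac12$ and $u_0\in H^s_+$. Either
\begin{equation}\label{critical}
\|u(t)\|_{L^4}^4-2\|u(t)\|_{L^2}^4\longrightarrow0\quad\text{as }t\to+\infty,
\end{equation}
or $u(t)$ converges exponentially in $H^s$ to a stationary solution. The data for which the left-hand side of \eqref{critical} has a positive limit form an open subset of $H^{1/2}_+$.
\end{theorem}

\subsection{Rational data}
Let $K=\tilde H_u$ be the shifted Hankel operator, $Kf=\Pi(\bar f\,S^*u)$. The set $\cV_d=\{u:\operatorname{rank}K=d\}$ is invariant under \eqref{DABS}. By Kronecker's theorem, it consists of the rational functions of degree $d$ with no pole in the closed unit disc. It is a complex manifold of dimension $2d+1$, and ``almost every'' refers to Lebesgue measure in its charts.

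The momentum $\mathcal M(u)=\sum_kk|\hat u(k)|^2$ is conserved. Hence, if $\|u(t)\|_{L^2}\to0$, all the momentum goes to infinite frequencies. We then speak of a \emph{complete cascade}. By \cite[Section 4]{GGH}, this is the behaviour of almost every solution on $\cV_1$, whatever the value of $\beta$. In higher degree the situation is different.

\begin{theorem}\label{rational}
Let $d\ge2$, $\nu>0$ and $\alpha\in\R$.
\begin{enumerate}
\item If $\beta\ne1$, almost every $u_0\in\cV_d$ generates a complete cascade.
\item If $\beta=1$, the data in $\cV_d$ which generate a complete cascade form a null set.
\item If $\beta=1$, almost every solution on $\cV_2$ is bounded in every $H^s$ for $t\ge0$.
\end{enumerate}
\end{theorem}

The union of the $\cV_d$, $d\geq2$, is dense in $H^s_+$, and $\cV_1$ lies in the closure of $\cV_2$. We therefore obtain the following.

\begin{corollary}\label{cor}
Let $\beta=1$ and $s>\frac12$. No nonempty open subset of $H^s_+$ consists of data generating complete cascades, and no open set of exploding data meets $\cV_1\cup\cV_2$.
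\end{corollary}

It is asked in \cite{GGH} whether a nonempty open set of exploding data exists for $\beta=1$. Corollary \ref{cor} gives a negative answer for complete cascades, and shows that all the exploding solutions found in \cite{GGH} for $\beta=1$ are unstable. We do not settle the question entirely: an open set of exploding solutions satisfying \eqref{critical} with a positive limiting mass is not excluded. Nor do we know whether one \emph{open} dense set can serve for the whole of $\cP$.

\subsection{Organisation of the paper}
In Section 2 we derive a closed system for three generating functions. Section 3 deals with $\beta\ne1$ and Section 4 with $\beta=1$. An estimate on the eigenfunctions of $K^2$ is proved in the Appendix.

\section{Generalities on the damped equations}

\subsection{The Lyapunov functional and the Lax pair}
Throughout the paper,
$$\kappa=1-\beta,\quad b=(u|1),\quad w=u-b,\quad v=S^*u,\quad N=\|w\|_{L^2}^2,\quad J=(|w|^2w|1).$$
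The operator $K$ is antilinear, with $(Kf|h)=(Kh|f)$, $KS=S^*K$ and $K1=v$. Its square is nonnegative, with trace $\mathcal M(u)$. Since $K^21=\Pi(|w|^2)$, we have $N=(K^21|1)$ and $J=(K^2w|1)$. Equation \eqref{DABS} reads
\begin{align}
ib'&=(\alpha-i\nu+|b|^2+2N)b+J,\label{eqb}\\
iw'&=\kappa\big(\Pi(|w|^2w)-J\big)+2|b|^2w+2b(K^21-N)+\bar bw^2.\label{eqw}
\end{align}

We use the following facts from \cite[Sections 1 and 2]{GGH}. Equation \eqref{DABS} has a global flow $\lS_\p(t)$ on $H^s_+$, $s\ge\frac12$, which preserves $\mathcal M$, and
\begin{equation}\label{Lyap}
\frac d{dt}\|u\|_{L^2}^2=-2\nu|b|^2,\qquad b(t)\to0\quad\text{as }t\to+\infty.
\end{equation}
Thus $u$ is bounded in $H^{1/2}$ for $t\geq0$, $b\in L^2(\R_+)$, and $\|u\|^2_{L^2}$ and $N$ have the same limit, which we denote by $Q$. Comparing \eqref{Lyap} with \eqref{eqb}, we get $N'=2\Im(b\bar J)$.

The map $(u_0,\p)\mapsto\lS_\p(t)u_0$ is continuous in $H^{1/2}_+$. Indeed, as in \cite{GG10}, compactness and uniqueness give weak continuity, and the conservation of $\mathcal M$ makes the convergence strong.

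For $s>\frac12$, the Lax pair of \cite[Section 2.2]{GGH} gives
\begin{equation}\label{Lax}
(K^2)'=-i[T_V,K^2],\qquad V=\kappa|w|^2+|b|^2+\bar bw+b\bar w,
\end{equation}
where $T_Vf=\Pi(Vf)$. This identity uses only \eqref{eqw}, because $K$ does not depend on $b$. The eigenvalues of $K^2$ are therefore conserved with their multiplicities, and by continuity this remains true in $H^{1/2}_+$. If $\lambda_1>\lambda_2>\cdots$ are the distinct positive ones, the set of \cite{GGH} is
\begin{equation}\label{Omega}
\Omega=\text{the interior in $H^{1/2}_+$ of }\{\|u\|_{L^2}^2<F(u)\},\qquad F(u)=\sum_k(-1)^{k-1}\lambda_k.
\end{equation}
Finally, the subset $\cV_d^*$ of $\cV_d$ where these eigenvalues are simple is open and has full measure, by \cite[Section 7]{GG10} applied to $v$.

\subsection{A reduced system}
For $x$ outside the spectrum of $K^2$, let $R=(K^2-x)^{-1}$ and
$$A(x)=1+(Rw|w),\qquad B(x)=(Rw|1),\qquad C(x)=(R1|1).$$
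We write $f^*(x)=\overline{f(\bar x)}$, so that $B^*(x)=(R1|w)$. If $\lambda>0$ is an eigenvalue and $P$ is its spectral projector, we set
$$A_\lambda=\|Pw\|^2,\quad B_\lambda=(Pw|1),\quad C_\lambda=\|P1\|^2,\quad m_\lambda=A_\lambda+C_\lambda.$$
The first three numbers are the coefficients of $(\lambda-x)^{-1}$ in $A,B,C$. Such generating functions and projections were used by Xu \cite{Xu15} for the $\alpha$-Szeg\H{o} equation, and the next two lemmas adapt identities from that paper. See also Thirouin \cite{Th} for the quadratic Szeg\H{o} equation.

\begin{lemma}
We have
\begin{gather}
[K^2,S^*]=(\cdot|w)K1-(\cdot|1)Kw,\label{comm}\\
AC-BB^*=-1/x.\label{det}
\end{gather}
\end{lemma}
\begin{proof}
The function $\Pi(w\bar f)$ equals both $SKf+(w|f)$ and $KS^*f+(1|f)w$. Applying $K$ to this equality gives \eqref{comm}. For $x<0$, apply $S^*R-RS^*=R[K^2,S^*]R$ to $w$ and take the inner product with $v=K1$. As $(RK1|K1)=1+xC$ and $(RKw|K1)=xB^*$, the result is
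$$(A-1)-(1+xC)=(A-1)(1+xC)-xBB^*.$$
This is \eqref{det}, which extends to all $x$ by analyticity.
\end{proof}

\begin{lemma}\label{reduced}
Set $g(x)=(x-2N)b-\kappa J$. Equation \eqref{eqw} implies
\begin{equation}\label{ABC}
\left\{\begin{aligned}
iA'&=gB^*-g^*B,\\
iB'&=(\kappa x+2|b|^2)B+bA+gC,\\
iC'&=bB^*-\bar bB.
\end{aligned}\right.
\end{equation}
The triple $(A_\lambda,B_\lambda,C_\lambda)$ solves the same system, with $x=\lambda$ and $B^*=\bar B_\lambda$.
\end{lemma}
\begin{proof}
By continuity of the flow we may assume that $u$ is smooth. With $\nabla=\partial_t+iT_V$, equations \eqref{eqw} and \eqref{Lax} give
\begin{gather*}
i\nabla w=|b|^2w+g(K^2)1,\qquad i\nabla1=-(\kappa K^2+|b|^2)1-\bar bw,\\
i\frac d{dt}(Rf|h)=(R\,i\nabla f|h)-(Rf|i\nabla h).
\end{gather*}
Take $f,h\in\{1,w\}$, and use $RK^2=1+xR$ and $(w|1)=0$. This yields \eqref{ABC}. The last assertion follows by taking residues.
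\end{proof}

The link with Sobolev norms is the following estimate, proved in the Appendix.

\begin{proposition}\label{growth}
Let $u$ solve \eqref{DABS} and let $\lambda>0$ be an eigenvalue of $K^2$. Then $m_\lambda(t)>0$. If $u_0\in H^s_+$, $s>\frac12$, and $0<\theta<1$, then
$$\|u(t)\|_{H^s}^2\gtrsim m_\lambda(t)^{-\frac{2s-1}{1+\theta}},\qquad t\ge0.$$
If $u_0\in H^r_+$ for some $r>1$, this also holds with $\theta=0$.
\end{proposition}

\section{Exploding trajectories for all parameters with \texorpdfstring{$\beta\ne1$}{beta different from 1}}
In this section $\kappa\ne0$ and $u_0\in H^{1/2}_+$.

\subsection{The limiting mass}
The quantity $J$ can be eliminated between \eqref{eqb} and \eqref{ABC}. Set
$$Y=B+\kappa bC,\qquad D=A+\ell C,\qquad \ell(x)=(1-\kappa^2)x-2\beta N+\kappa(\alpha-i\nu).$$
Then, locally uniformly for $x$ in the resolvent set,
\begin{equation}\label{eqY}
iY'=\kappa xY+bD+O(|b|^2),
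\end{equation}
the remainder being $(2-\kappa)|b|^2B+\kappa b^2B^*+\kappa|b|^2bC$.

\begin{lemma}\label{L2}
The functions $J$ and $B(x)$ belong to $L^2(\R_+)$. Their norms are bounded in terms of $\|u_0\|_{H^{1/2}}$, $|\p|$, $\nu^{-1}$, $|\kappa|^{-1}$, $|x|$ and the inverse of the distance from $x$ to the spectrum.
\end{lemma}
\begin{proof}
By \eqref{eqY}, $(|Y|^2)'=2\kappa(\Im x)|Y|^2+O(|b||Y|)$. Since $Y$ is bounded and $b\in L^2$, we get $\|Y(x)\|_{L^2(0,T)}\lesssim|\Im x|^{-1}$, uniformly in $T$. Consider a closed disc with real diameter $[y_1,y_2]$ in the resolvent set. On its boundary, $|(x-y_1)(x-y_2)|=(y_2-y_1)|\Im x|$. The maximum principle, applied to the $L^2(0,T)$-valued holomorphic function $(x-y_1)(x-y_2)Y(x)$, bounds $Y$ near the centre, uniformly in $T$. This proves the claim for $Y$, hence for $B$. Finally $B(x)=-Jx^{-2}+O(x^{-3})$ at infinity, so $J$ is a contour integral of $B$.
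\end{proof}

By \eqref{ABC}, $A'$ and $C'$ are now integrable in time, and $B$ is Lipschitz and square integrable. Hence $A\to A_\infty$, $B\to0$ and $C\to C_\infty$, locally uniformly in the resolvent set, and
\begin{equation}\label{limdet}
A_\infty C_\infty=-1/x.
\end{equation}
In particular, each $m_\lambda(t)$ has a limit. We say that $\lambda$ \emph{escapes} if this limit is zero, and \emph{survives} otherwise.

\begin{proposition}\label{mass}
Let $x_1>x_2>\cdots$ be the surviving eigenvalues, the list being completed by zeros if it is finite. Then
\begin{equation}\label{product}
A_\infty(x)=\prod_{j\ge1}\frac{x-x_{2j-1}}{x-x_{2j}},\qquad Q=\sum_{j\ge1}(-1)^{j-1}x_j.
\end{equation}
In particular, if $Q\neq F(u_0)$, then some eigenvalue escapes.
\end{proposition}
\begin{proof}
The nonzero poles of $A_\infty$ and $C_\infty$ are simple, and together they are the surviving eigenvalues. By \eqref{limdet}, these are exactly the points of $(0,\infty)$ where $A_\infty$ changes sign. Moreover $A_\infty\ge1$ on the negative axis, and $A_\infty=1-Q/x+O(x^{-2})$ at infinity. On the upper half-plane, $A_\infty$ does not vanish and $\Im A_\infty\ge0$. So $\arg A_\infty$ is a bounded harmonic function there. Its boundary value is $\pi$ on $I=\bigcup_j(x_{2j},x_{2j-1})$ and $0$ almost everywhere else. Therefore $\log A_\infty(x)=\int_I(y-x)^{-1}dy$, which gives both formulae.
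\end{proof}

\subsection{The rate of escape}
Fix an eigenvalue $\lambda>0$, and a small circle $\Gamma$ centred at $\lambda$ which separates it from the rest of the spectrum. A tilde denotes the mean value over $\Gamma$, that is, the constant term of the Laurent series at $\lambda$. Write $m=m_\lambda$ and
$$\eta=|b|+|J|+\|B\|_{L^2(\Gamma)},\qquad \cD=\tilde A+\ell(\lambda)\tilde C-C_\lambda.$$
The function $\eta$ is Lipschitz and square integrable on $\R_+$, so it tends to $0$. By \eqref{ABC}, $\cD'=O(\eta^2)$. Since $\tilde A$ and $\tilde C$ are real, $\Im\cD=-\kappa\nu\tilde C$.

\begin{lemma}\label{normal}
There is $\delta>0$ such that, as long as $m,\eta\le\delta$, the function $G=C_\lambda-2\Re(\bar B_\lambda\tilde Y/\cD)$ satisfies $G\asymp A_\lambda\asymp C_\lambda\asymp m$ and
\begin{equation}\label{eqG}
G'=\frac{2\kappa^2\nu\,\tilde C}{|\cD|^2}A_\lambda C_\lambda+O(\eta^2G).
\end{equation}
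\end{lemma}
\begin{proof}
The first three Laurent coefficients of \eqref{det} give
\begin{equation}\label{Laurent}
A_\lambda C_\lambda=|B_\lambda|^2,\qquad A_\lambda\tilde C+C_\lambda\tilde A=O(\eta m),\qquad \tilde A\tilde C=-\frac1\lambda+O(m+\eta^2).
\end{equation}
For small $\delta$, the bounded functions $\tilde A,\tilde C,\cD$ are therefore bounded away from zero, and the four quantities in the statement are comparable. The mean value of \eqref{eqY} over $\Gamma$ reads
$$b\cD=\kappa B_\lambda+i\tilde Y'-\kappa\lambda\tilde Y+O(\eta^2).$$
Multiply it by $\bar B_\lambda/\cD$, and use $i\bar B_\lambda'=-\kappa\lambda\bar B_\lambda+O(\eta m)$ and $\tilde Y=O(\eta)$. We find
$$b\bar B_\lambda=\frac\kappa\cD|B_\lambda|^2+i\Big(\frac{\bar B_\lambda\tilde Y}\cD\Big)'+O(\eta^2m).$$
Since $C_\lambda'=2\Im(b\bar B_\lambda)$, the imaginary part of this identity is \eqref{eqG}.
\end{proof}

\begin{proposition}\label{escape}
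If $\lambda$ escapes, then $A_\infty(\lambda)>0$ and, with $D_\infty=\lim_{t\to\infty} D$,
$$m_\lambda(t)\asymp C_\lambda(t)\sim\frac1{\gamma t},\qquad\gamma=\frac{2\kappa^2\nu A_\infty(\lambda)}{|D_\infty(\lambda)|^2}.$$
\end{proposition}
\begin{proof}
Here $\tilde A,\tilde C,\cD$ tend to the nonzero numbers $A_\infty(\lambda),C_\infty(\lambda),D_\infty(\lambda)$. By \eqref{Laurent}, $A_\lambda/C_\lambda\to\lambda A_\infty(\lambda)^2$, and $G\sim C_\lambda$. Thus \eqref{eqG} becomes $(1/G)'=\gamma+o(1)+O(\eta^2)/G$. As $\eta^2$ is integrable, an integrating factor gives $1/G=(\gamma+o(1))t$. Since $G>0$ and $\gamma\ne0$, we have $\gamma>0$.
\end{proof}

\begin{remark}
For a complete cascade on $\cV_d^*$ we have $A_\infty=1$, and the proposition gives
$$N(t)\sim\frac1t\sum_{k=1}^d\frac{\nu^2+((1-\beta)\lambda_k-\alpha)^2}{2\nu\lambda_k}.$$
For $d=1$ this agrees with \cite[Section 4.1]{GGH}.
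\end{remark}

\subsection{An open condition}
\begin{lemma}\label{open}
The pairs $(u_0,\p)$ for which the largest eigenvalue $\lambda_1$ is simple and escapes form an open subset of $H^{1/2}_+\times\cP$.
\end{lemma}
\begin{proof}
In a neighbourhood of such a pair, $\lambda=\lambda_1$ remains simple and uniformly isolated. The constants of Lemmas \ref{L2} and \ref{normal} are then uniform, and so is the Lipschitz constant of $\eta$. Hence the number of intervals $[n,n+1]$, $n\in\mathbb N$, on which $\eta$ somewhere exceeds $\delta$ is uniformly bounded. On these intervals we use $|m'|\lesssim m$. On the others we use \eqref{eqG}: since $\lambda$ is the largest eigenvalue, $\tilde C\le0$, so $G'\lesssim\eta^2G$ as long as $m\le\delta$.

We obtain a uniform constant $c_1$ such that $c_1m(T)<\delta$ implies $m(t)\le c_1m(T)$ for all $t\ge T$. Choose $T$ large and use the continuity of the flow. The limit of $m$ is then as small as we wish on a neighbourhood of the given pair. On the other hand, if $\lambda_1$ survives, \eqref{limdet} and \eqref{product} give
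$$\lim_{t\to\infty}C_{\lambda_1}=\frac{\lambda_1-x_2}{\lambda_1}\prod_{j\ge2}\frac{\lambda_1-x_{2j}}{\lambda_1-x_{2j-1}}\ge1-\frac{\lambda_2}{\lambda_1},$$
which is uniformly positive. So $\lambda_1$ escapes on that neighbourhood.
\end{proof}

\subsection{The codimension of survival}
\begin{proposition}\label{codim}
Let $q\ge1$. The pairs $(u_0,\p)\in\cV_d^*\times\cP$ with at least $2q-1$ surviving eigenvalues lie in a countable union of $C^1$ submanifolds of real codimension at least $2q$. For each fixed $\p$, the same holds in $\cV_d^*$.
\end{proposition}
\begin{proof}
Write $A_k$ for $A_{\lambda_k}$, and similarly $B_k,C_k$. Then $N=\sum\lambda_kC_k$ and $J=\sum\lambda_kB_k$. By \eqref{eqb} and Lemma \ref{reduced}, the smooth map
$$\pi(u,\p)=\big(\p,b,(\lambda_k,A_k,B_k,C_k)_{1\le k\le d}\big)$$
sends the trajectories of \eqref{DABS} to those of a polynomial vector field on a Euclidean space. Let $\phi_t$ be the flow of this field. Along a trajectory with $n\ge2q-1$ surviving eigenvalues, $\pi$ converges to an equilibrium $X_*$, where $b=B_1=\dots=B_d=0$.

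\medskip\noindent\textbf{Step 1: Linearisation.}
The linearised field at $X_*$ is block diagonal. It acts on $\Xi=(b,B_1,\dots,B_d)$ as $-iM$, for a complex matrix $M$, and it vanishes on the other variables. Let $e=(1,0,\dots,0)$. With $A_k,C_k,N$ evaluated at $X_*$, the equation $(\kappa x-M)\Xi=e$ reads
\begin{equation}\label{resolv}
(\kappa x-\alpha+i\nu-2N)b-J=1,\qquad\kappa(x-\lambda_k)B_k=bA_k+g(\lambda_k)C_k .
\end{equation}
Introduce the quantities attached to the kernel of $K$,
\begin{equation}\label{kernel}
\lambda_0=0,\quad A_0=N-\sum_{k\ge1}A_k,\quad B_0=-\sum_{k\ge1}B_k,\quad C_0=1-\sum_{k\ge1}C_k.
\end{equation}
When summed over $0\le k\le d$, both sides of the second equation in \eqref{resolv} give $-\kappa J$. So this equation also holds for $k=0$. Dividing it by $\lambda_k-x$ and summing, we get $bA_\infty(x)+g(x)C_\infty(x)=0$. The first equation in \eqref{resolv} gives $g(x)=\ell(x)b+\kappa$. By \eqref{limdet}, the first component of $(\kappa x-M)^{-1}e$ is therefore
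\begin{equation}\label{transfer}
\frac{-\kappa}{\Phi(x)-i\kappa\nu},\qquad\Phi(x)=-xA_\infty(x)^2+(1-\kappa^2)x-2\beta N+\kappa\alpha.
\end{equation}

\medskip\noindent\textbf{Step 2: Unstable directions.}
The rational function $\Phi$ is real. So the number of solutions of $\Phi(x)=iy$ in the upper half-plane, counted with multiplicity, does not depend on $y>0$. As $y\to\infty$, the solutions approach the poles of $\Phi$, which are given by \eqref{product}.
\begin{itemize}
\item Each of the $\lfloor n/2\rfloor$ positive poles of $A_\infty$ is a double pole of $\Phi$, and contributes one solution to each half-plane.
\item If $n$ is odd, $0$ is a simple pole of $\Phi$ with negative residue, and contributes one solution to the upper half-plane.
\item At infinity $\Phi\sim-\kappa^2x$, which contributes one solution to the lower half-plane.
\end{itemize}
The number is thus $\lceil n/2\rceil\ge q$. Using complex conjugation if $\kappa<0$, we see that \eqref{transfer} has at least $q$ poles with $\Im(\kappa x)>0$, counted with multiplicity.

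Let $E$ be the intersection of the cyclic subspace $\operatorname{span}_\C\{M^je:j\geq0\}$ with the unstable subspace of $-iM$. The denominator of \eqref{transfer}, as a polynomial in $\kappa x$, divides the characteristic polynomial of $M$ on the cyclic subspace. Hence $\dim_\C E\ge q$.

\medskip\noindent\textbf{Step 3: Transversality.}
We use the centre-stable manifold theorem \cite[Theorem III.7]{Sh}: the points whose forward orbit stays in a small neighbourhood $U$ of $X_*$ lie on a $C^1$ manifold, tangent at $X_*$ to the centre-stable subspace. So there is a $C^1$ map $\Psi:U\to E$ which vanishes at these points, and such that $d\Psi(X_*)$ is a projection onto $E$.

Let $X=\pi(u,\p)$ and $\tau\in\R$. The family $\lS_\p(\tau)(\lS_\p(-\tau)u+c)$, $c\in\C$, lies in $\cV_d^*$, and its image under $\pi$ is $\phi_\tau(\phi_{-\tau}X+ce)$. Hence the range of $\partial_u\pi(u,\p)$ contains the vectors $d\phi_\tau(\phi_{-\tau}X)(ce)$. As $X\to X_*$, they tend to $c\exp(-i\tau M)e$, and finitely many of these limits span the cyclic subspace. After shrinking $U$, the derivative $\partial_u(\Psi\circ\pi)$ is therefore onto at each point of $\pi^{-1}(U)$. The zero set of $\Psi\circ\pi$ is then a submanifold of codimension at least $2q$, and so is each of its slices at fixed $\p$.

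Countably many such open sets $U$ cover all the equilibria under consideration. A trajectory which converges to a point of $U$ lies in the corresponding zero set from some integer time $j$ on. It remains to pull back by the diffeomorphisms $(u,\p)\mapsto(\lS_\p(j)u,\p)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{rational} (1)]
Take $q=1$ and fix $\p$. For almost every datum no eigenvalue survives, and then $Q=0$ by \eqref{product}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} (1)]
Let $\mathcal O$ be the interior, in $H^{1/2}_+\times\cP$, of the set of pairs for which some eigenvalue escapes. Define
$$\Omega_\Theta=\{u_0:\ \{u_0\}\times\Theta\subset\mathcal O\}.$$
This set is open because $\Theta$ is compact. It contains $\Omega$ by Proposition \ref{mass}. Estimate \eqref{rate} follows from Propositions \ref{escape} and \ref{growth}.

For the density, let $d\ge3$ and apply Proposition \ref{codim} with $q=2$. As $\dim\cP=3$, a $C^1$ submanifold of codimension at least $4$ in $\cV_d^*\times\cP$ projects onto a null subset of $\cV_d^*$. So, for almost every $u_0\in\cV_d^*$, at most two eigenvalues survive, \emph{for every} $\p\in\cP$. We claim that $(u_0,\p)\in\mathcal O$ for such a $u_0$ and any $\p$.

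If $\lambda_1$ escapes, this is Lemma \ref{open}. If $\lambda_1$ survives, so does $\lambda_2$; otherwise \eqref{product} would give $A_\infty(\lambda_2)<0$, contradicting Proposition \ref{escape}. Hence $Q=\lambda_1-\lambda_2$, and at some time $T$,
$$\|u(T)\|_{L^2}^2<\lambda_1-\lambda_2+\lambda_3-\lambda_4,\qquad\lambda_1>\lambda_2>\lambda_3>\lambda_4\ge0.$$
Here the $\lambda_k$ are the four largest eigenvalues counted with multiplicity, so these inequalities persist near $(u_0,\p)$. They imply $Q<F$, and the claim follows from Proposition \ref{mass}.

Thus $\Omega_\Theta$ contains almost every point of each $\cV_d$, $d\ge3$. The union of these manifolds contains all polynomials of degree at least $3$, so $\Omega_\Theta\cap H^s_+$ is dense in $H^s_+$. The last assertion follows from Baire's theorem, by exhausting $\cP$ with a sequence of compact sets.
\end{proof}

\section{The exceptional case \texorpdfstring{$\beta=1$}{beta=1}}
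From now on $\kappa=0$, and $\nu,\alpha$ are fixed. The stationary solutions are given by $b=J=0$. The coefficient of $x^{-2}$ at infinity in the second equation of \eqref{ABC} gives
\begin{equation}\label{eqJ}
iJ'=2|b|^2J+\Delta b,\qquad\Delta=\|Kw\|^2+\|K^21\|^2-2N^2=\|w\|_{L^4}^4-2N^2.
\end{equation}
The last equality holds because $K^21=\Pi(|w|^2)$ and $Kw=S^*K^21$. Expanding the other two equations of \eqref{ABC} gives $|\Delta'|\lesssim|b|$. Since $b\to0$ and $b''$ is bounded, we have $b'\to0$, and so $J\to0$ by \eqref{eqb}. The difference between $\Delta$ and the left-hand side of \eqref{critical} also tends to $0$.

\subsection{When \texorpdfstring{$\Delta(t)\not\to0$}{Delta does not tend to 0}}
\begin{proof}[Proof of Theorem \ref{alternative}]
Equations \eqref{eqb} and \eqref{eqJ} describe a damped oscillator of stiffness $\Delta$, and we use the usual energy with a cross term. We have
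$$(|J|^2+\Delta|b|^2)'=(\Delta'-2\nu\Delta)|b|^2,\qquad\Im(b\bar J)'=-|J|^2+O(|b||J|+|b|^2).$$
Fix $\delta>0$. Consider an interval on which $|\Delta|\ge\delta$ and $|b|$ is small enough in terms of $\delta$. For small $\eps>0$, the function
$$\cL=\operatorname{sgn}(\Delta)\big(|J|^2+\Delta|b|^2\big)+\eps\Im(b\bar J)$$
satisfies there
\begin{equation}\label{eqL}
\cL'\le-c(|b|^2+|J|^2),\qquad|\cL|\lesssim|b|^2+|J|^2.
\end{equation}
The constants depend only on $\delta$ and on a bound for $\|u_0\|_{H^{1/2}}$. The function $f=\operatorname{sgn}(\cL)|\cL|^{1/2}$ is nonincreasing, and $-f'\gtrsim|b|+|J|$ almost everywhere. So on any such interval $[t_0,t_1]$,
\begin{equation}\label{length}
|\Delta(t_1)-\Delta(t_0)|\lesssim\int_{t_0}^{t_1}(|b|+|J|)\,dt\lesssim|\cL(t_0)|^{1/2}+|\cL(t_1)|^{1/2}.
\end{equation}

Assume that $|\Delta(t_0)|\ge2\delta$ for arbitrarily large $t_0$. Since $b,J\to0$, \eqref{length} shows that $|\Delta|\geq\delta$ for all large times, and that $\Delta$ converges. Then $\cL$ decreases to $0$, and it does so exponentially by \eqref{eqL}. By \eqref{length} and \eqref{eqb}, $\int_t^\infty(|b|+|J|)$ and $b(t)$ also decay exponentially. Equation \eqref{eqw}, the product estimate in $H^s$ and the Brezis--Gallou\"et inequality (see \cite{GG10}) give
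$$\|w'\|_{H^s}\lesssim|b|\,(1+\|w\|_{L^\infty})\|w\|_{H^s}\lesssim|b|\,\|w\|_{H^s}\sqrt{\log(2+\|w\|_{H^s})}.$$
As $b\in L^1$, $w$ is bounded in $H^s$, and then it converges exponentially. The limit satisfies $b=J=0$.

Finally, suppose that $\lim\Delta>2\delta$. For $\Delta\ge\delta$ and small $\eps$, we have $\cL\asymp|b|^2+|J|^2$. Choose $T$ such that $\Delta(T)>2\delta$ and $|b(T)|+|J(T)|$ is very small. These conditions persist for nearby data in $H^{1/2}_+$. By \eqref{eqL}, \eqref{length} and a continuity argument, $|b|+|J|$ then stays small and $\Delta\ge\delta$ for all $t\ge T$. This proves the openness.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} (2)]
The stationary elements of $\Omega$ constructed in \cite[Section 3.2]{GGH} belong to $\cV_2^*$. They have prescribed eigenvalues $\lambda_1>\lambda_2>0$ and arbitrarily small mass $N>0$. For such a function,
$$\Delta\ge(K^41|1)-2N^2\ge(\lambda_2-2N)N>0.$$
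We take for $\Omega'$ the intersection of $\Omega$ with the open set of Theorem \ref{alternative}.
\end{proof}

\subsection{When \texorpdfstring{$\|u(t)\|_{L^2}\to0$}{the mass tends to 0}}
We now prove Theorem \ref{rational} (2). We shall see that in a complete cascade the smallest eigenvalue ends up driving the motion, and forces every other mode onto an unstable equilibrium.

Let $u$ be a complete cascade on $\cV_d^*$, $d\ge2$. We may assume that $(\lambda_1,\dots,\lambda_d)$ lies in a fixed compact subset $\Lambda$ of $\{\lambda_1>\dots>\lambda_d>0\}$. Note that $m_k:=m_{\lambda_k}$, $J$ and $\Delta$ are $O(N)$.

\medskip\noindent\textbf{Step 1: The ratio $\mu=b/J$.}
Since $|m_k'|\lesssim|b|m_k$ and $0<m_k\to0$, we have $\int_0^\infty|b|=\infty$. If $|J|\le\nu|b|/2$ held for all large times, $b$ would decay exponentially by \eqref{eqb}. So $|b|<2|J|/\nu$ at arbitrarily large times. By \eqref{eqb} and \eqref{eqJ},
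\begin{equation}\label{eqmu}
\mu'=-(\nu+i\alpha)(\mu-\mu_*)+i\mu(|b|^2-2N+\Delta\mu),\qquad\mu_*=\frac{-i}{\nu+i\alpha}.
\end{equation}
For large times, the disc $|\mu|\le2/\nu$ is forward invariant. In this disc $|J'|\lesssim|J|$, so $J$ does not vanish. The last term of \eqref{eqmu} is $O(N)$, and $N'=2(\Im\mu)|J|^2=O(N^2)$. Hence, for large $t$,
\begin{equation}\label{slave}
|\mu-\mu_*|\le c_0N,
\end{equation}
where $c_0$ depends only on $\nu,\alpha,\Lambda$. As $\Im\mu_*<0$, eventually $N'<0$. We use $\tau=-\log N$ as a new time, and a dot denotes $d/d\tau$.

\medskip\noindent\textbf{Step 2: Rescaled variables.}
With the notation \eqref{kernel}, set $W_{jk}=A_jC_k+A_kC_j-2\Re(B_j\bar B_k)$. For $k\ge1$, the polar part of \eqref{det} at $\lambda_k$ gives $W_{kk}=0$ and $C_k+\sum_{j\ne k}W_{jk}/(\lambda_j-\lambda_k)=0$. Since $\sum_{j=0}^dW_{jk}=NC_k+A_k$, it follows that
\begin{equation}\label{constraint}
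A_k=(\lambda_k-N)C_k+\sum_{j\ge1,\,j\ne k}\frac{\lambda_jW_{jk}}{\lambda_j-\lambda_k}.
\end{equation}
From here on the indices range over $1,\dots,d$. The last sum is $O(Nm_k)$, so $C_k>0$ when $N$ is small. Define
$$\rho_k=\frac{\lambda_kC_k}N,\qquad\zeta_k=\frac{B_k}{C_k},\qquad\xi_k=\frac{\zeta_k}{\zeta_d},\qquad r_k=\sum_{j\ne k}\frac{\rho_j|\zeta_j-\zeta_k|^2}{\lambda_j-\lambda_k}.$$
Then $\sum\rho_k=1$, $J=N\sum\rho_k\zeta_k$, and \eqref{constraint} reads
\begin{equation}\label{modulus}
|\zeta_k|^2=A_k/C_k=\lambda_k-N+Nr_k .
\end{equation}
Lemma \ref{reduced} gives $C_k'=2C_k\Im(b\bar\zeta_k)$ and $i\zeta_k'=2|b|^2\zeta_k+(\lambda_k-2N)b+\bar b\zeta_k^2$. Therefore
\begin{equation}\label{rescaled}
\left\{\begin{aligned}
\dot\rho_k&=\rho_k\big(1+2\Im(h\bar\xi_k)\big),\\
i\dot\xi_k&=h\,\frac{\lambda_k-2N-(\lambda_d-2N)\xi_k}{|\zeta_d|^2}+\bar h\,\xi_k(\xi_k-1),
\end{aligned}\right.
\end{equation}
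where
$$h=\frac{b\bar\zeta_d}{\tau'}=\frac{-\mu}{2(\Im\mu)\sum_j\rho_j\bar\xi_j}.$$

\medskip\noindent\textbf{Step 3: The smallest eigenvalue dominates.}
Let
$$T_k=A_k-(\lambda_k-2N)C_k=N^2\rho_k(1+r_k)/\lambda_k.$$
By Lemma \ref{reduced}, $T_k'=2N'C_k$. So $T_k$ eventually decreases to $0$, and $1+r_k>0$. Symmetrising in $(j,k)$ and using \eqref{modulus}, we find
$$\sum_k\rho_k(1+r_k)=1,\qquad\sum_k\lambda_k\rho_k(1+r_k)=N+|J/N|^2.$$
Hence $|J/N|^2\ge\lambda_d-N$. Thus $h$ is bounded, and so are the $\dot\rho_k$. Next,
$$\frac d{d\tau}\log\frac{T_d}{N^2}=\frac{2r_d}{1+r_d}\gtrsim\sum_{k<d}\rho_k,$$
because $|\zeta_k|\to\sqrt{\lambda_k}$. As $T_d/N^2$ is bounded, each $\rho_k$ with $k<d$ is integrable in $\tau$. Being Lipschitz, it tends to $0$.

It follows that $h\to h_*=a-i/2$, where $a=-\alpha/(2\nu)$. For $k<d$, the bounded function $y=\bar h_*\xi_k-a$ satisfies
$$i\dot y=y^2+\chi_k^2+o(1),\qquad\chi_k=\Big(|h_*|^2\frac{\lambda_k}{\lambda_d}-a^2\Big)^{1/2}>\frac12 .$$
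Outside any neighbourhood of $\pm i\chi_k$, the derivative of $\log|(y-i\chi_k)/(y+i\chi_k)|$ is $2\chi_k+o(1)$. Hence $y$ converges to one of the points $\pm i\chi_k$, and then $\dot\rho_k/\rho_k\to1\mp2\chi_k$. Since $\rho_k\to0$, the limit is $i\chi_k$. In other words,
$$\xi_k\to\xi_k^*=(a+i\chi_k)/\bar h_*.$$

\medskip\noindent\textbf{Step 4: Instability.}
Let $X=(\rho,\xi,\mu)$, with $\rho=(\rho_k)_{k<d}$ and $\xi=(\xi_k)_{k<d}$. We have shown that $X\to X_*=(0,\xi^*,\mu_*)$. Equation \eqref{modulus} for $k=d$ is linear in $|\zeta_d|^2$, and determines it as a smooth function of $(N,X)$ near $(0,X_*)$. The quantities $|J/N|^2$, $|b|^2/N$ and
$$\Delta/N=\sum_k\rho_k(|\zeta_k|^2+\lambda_k)-2N$$
are then smooth functions of $(N,X)$ as well, and so are the right-hand sides of \eqref{rescaled}. At $(0,X_*)$,
$$\partial_\xi\dot\xi=\operatorname{diag}(2\chi_k),\qquad\partial_\rho\dot\rho=\operatorname{diag}(1-2\chi_k),\qquad\partial_\xi\dot\rho=\partial_\mu\dot\rho=0.$$
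Equation \eqref{eqmu} takes the form
$$\dot\mu=-\frac{(\nu+i\alpha)(\mu-\mu_*)}{Nf_1(N,X)}+f_2(N,X),$$
with $f_1,f_2$ smooth and $f_1=-2(\Im\mu)|J/N|^2>0$.

Let $\mathcal B$ be the Borel set of data, with eigenvalues in $\Lambda$, which generate a complete cascade satisfying $N\le\eps$, $|X-X_*|\le\eps$ and \eqref{slave} for all $t\ge0$. Take two of its elements with the same eigenvalues and the same $N$. Let $\delta\rho,\delta\xi,\delta\mu$ be the differences between the two solutions at equal values of $\tau$. There is $c_1$, depending only on $\nu,\alpha,\Lambda$, such that for small $\eps$ and almost every $\tau$,
\begin{align*}
\tfrac d{d\tau}|\delta\xi|&\ge|\delta\xi|-c_1(|\delta\rho|+|\delta\mu|),\\
\tfrac d{d\tau}|\delta\rho|&\le c_1\eps(|\delta\xi|+|\delta\mu|),\\
\tfrac d{d\tau}|\delta\mu|&\le-(c_1\eps)^{-1}|\delta\mu|+c_1(|\delta\xi|+|\delta\rho|).
\end{align*}
In the last line, \eqref{slave} controls the term coming from the variation of $f_1$. For $\eps$ small enough, the function
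$$Z=|\delta\xi|-(2c_1+1)|\delta\rho|-\frac{|\delta\mu|}{4c_1}$$
therefore satisfies $\dot Z\ge Z/2$. It is bounded, so $Z\le0$ initially. Thus, \emph{on $\mathcal B$, the eigenvalues and $(N,\rho,\mu)$ determine $\xi$.}

\medskip\noindent\textbf{Step 5: Conclusion.}
On $\cV_d^*\cap\{J\ne0\}$, consider the smooth vector field along which $v$ follows the cubic Szeg\H{o} equation and $\mu=b/J$ is constant. The motion of $w$ is given by \eqref{eqw} with $\kappa$ replaced by $1$ and $b$ by $0$. By Lemma \ref{reduced}, it preserves the eigenvalues and the $C_k$, hence $N$ and $\rho$, while $i\zeta_k'=\lambda_k\zeta_k-J$. At the points of $\mathcal B$, for small $\eps$, we thus have
$$i\xi_1'/\xi_1=\lambda_1-\lambda_d+O(N)\ne0.$$
By Step 4, each point of $\mathcal B$ is isolated in $\mathcal B$ along its integral curve. Fubini's theorem in flow boxes shows that $\mathcal B$ is a null set.

Every complete cascade with eigenvalues in $\Lambda$ belongs to $\mathcal B$ at some integer time. The flow acts on $\cV_d^*$ by diffeomorphisms, and countably many sets $\Lambda$ suffice. This proves Theorem \ref{rational} (2).\qed

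\subsection{The special case of \texorpdfstring{$\cV_2$}{V2}}
\begin{proof}[Proof of Theorem \ref{rational} (3)]
By part (2) and Theorem \ref{alternative}, it is enough to show that a solution on $\cV_2$ with $Q>0$ and $\Delta\to0$ is bounded in every $H^s$.

Let $t_n\to\infty$. Write $u(t_n)=p_n/q_n$, where $p_n,q_n$ are polynomials of degree at most $2$, $q_n(0)=1$, and $q_n$ has no zero in the closed disc. The coefficients of $q_n$ are bounded, and so are those of $p_n=q_nu(t_n)$. Along a subsequence, $p_n\to p$, $q_n\to q$, and $u(t_n)$ tends to $u_\infty=p/q$ weakly in $H^{1/2}$, hence strongly in $L^4$. The limit satisfies $b=J=\Delta=0$ and $N=Q>0$. In particular it is not constant.

On $\cV_1$, \eqref{constraint} gives $|J|^2=N^2(\lambda_1-N)$ and $\Delta=N(2\lambda_1-3N)$, and these cannot vanish together. So $u_\infty\in\cV_2$, and $p,q$ are coprime. As $u_\infty\in L^2_+$, the polynomial $q$ has no zero in the closed disc. The subsequence therefore converges in $C^\infty$, which proves the claim.
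\end{proof}

\section{Appendix: An eigenfunction estimate}
We prove Proposition \ref{growth}. Let $\Gamma$ be a small circle centred at $\lambda$, and let $\tilde R$ be the mean value of $R(x)$ over $\Gamma$, so that $\tilde R(K^2-\lambda)=1-P$. Set $\varphi_1=\tilde RK1$ and $\varphi_2=\tilde RKw$. If $f=Pf$, then \eqref{comm} gives
$$S^*f=PS^*f+(f|w)\varphi_1-(f|1)\varphi_2.$$
Take the $n$-th Fourier coefficient, and then the supremum over unit vectors $f$. We get $\|Pz^{n+1}\|\le\|Pz^n\|+\sqrt{m_\lambda}(|\hat\varphi_1(n)|+|\hat\varphi_2(n)|)$, and so
\begin{equation}\label{coeff}
\|Pz^n\|\le\sqrt{m_\lambda}\Big(1+\sum_{j<n}\big(|\hat\varphi_1(j)|+|\hat\varphi_2(j)|\big)\Big).
\end{equation}
Since $P\ne0$, this shows that $m_\lambda>0$.

At each time we choose a nondecreasing weight $(\omega_n)$ with $\omega_0=1$ such that, uniformly in $t\geq0$,
\begin{equation}\label{weight}
\Sigma_n:=\sum_{j\le n}\omega_j^{-1}\lesssim(1+n)^\theta,\qquad\sum_n|\hat v(n)|^2\omega_n\Sigma_n\lesssim1.
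\end{equation}
For $\theta>0$, the weight $\omega_n=(1+n)^{1-\theta}$ works, by conservation of $\mathcal M$.

For $\theta=0$ we use, as in \cite{GG10}, Peller's theorem \cite{Pe} that the trace norm of $K$ is equivalent to $\|v\|_{B^1_{1,1}}$. This trace norm is conserved, and $H^r\subset B^1_{1,1}\subset B^{1/2}_{2,1}$ for $r>1$. Thus, if $d_j$ is the $\ell^2$ norm of $\hat v$ on $I_j=\{n:2^j\le n+1<2^{j+1}\}$, then $\sum2^{j/2}d_j\lesssim1$. Put $e_j=2^{-j}+2^{j/2}\sum_{i\ge j}d_i$, and $\omega_n=2^je_0/e_j$ on $I_j$. This weight is nondecreasing, and \eqref{weight} holds because $\sum e_j\lesssim1$ and $2^jd_j^2\le e_j^2$.

Let $\mathcal H\subset L^2_+$ be the Hilbert space with norm $(\sum\omega_n|\hat f(n)|^2)^{1/2}$. The squared Hilbert--Schmidt norm of $K$ on $\mathcal H$ is $\sum_{n,j}|\hat v(n+j)|^2\omega_n/\omega_j$, which is bounded by \eqref{weight}. So $K^2$ has bounded trace norm on $\mathcal H$. The determinant $\det(1-K^2/x)$ is the same on $\mathcal H$ and on $L^2_+$, being the limit of the same principal minors. It is thus independent of $t$, and it does not vanish on $\Gamma$. The inequality
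$$|\det(1+T)|\,\|(1+T)^{-1}\|\le\exp\|T\|_1$$
for trace class operators \cite[Theorem V.5.1]{GK} now bounds $R(x)$ on $\mathcal H$, uniformly for $x\in\Gamma$ and $t\ge0$. The vectors $K1$ and $Kw=S^*K^21$ are bounded in $\mathcal H$, hence so are $\varphi_1$ and $\varphi_2$. By \eqref{coeff}, \eqref{weight} and the Cauchy--Schwarz inequality,
$$\|Pz^n\|^2\lesssim m_\lambda(1+n)^\theta.$$

Let $n_*=c\,m_\lambda^{-1/(1+\theta)}$, with $c$ small enough that $\sum_{n+1\le n_*}\|Pz^n\|^2\le\frac12$. We have $\sum_n\|Pz^n\|^2\ge1$ and
$$\sum_{k>n}|\hat u(k)|^2=\|Kz^n\|^2\ge\lambda\|Pz^n\|^2.$$
Summing over $n+1>n_*$ gives $\sum_{k>n_*}k|\hat u(k)|^2\ge\lambda/2$. Hence $\|u\|_{H^s}^2\ge\lambda n_*^{2s-1}/2$, which is the desired estimate.\qed

\end{document}
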